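\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{makecell}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\HVT}{\mathsf{HVT}}
\newcommand{\shape}{\mathsf{shape}}
\newcommand{\Vb}{\mathcal{V}_b}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mc}[1]{\makecell[lb]{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Uncrowding and crystal operators]{A short proof that uncrowding of hook-valued tableaux intertwines with crystal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

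\begin{document}

\begin{abstract}
Pan, Pappe, Poh and Schilling defined an uncrowding algorithm for hook-valued tableaux and proved, by a long case
analysis, that it intertwines with crystal operators. We give a short proof of their theorem. A hook-valued tableau
can be recovered after forgetting the columns of its leg entries and the rows of its arm entries. In these terms, a
raising operator changes a single letter and a step of uncrowding is a step of ordinary column insertion.
\end{abstract}

\maketitle

\section{Introduction}

Stable Grothendieck polynomials represent Schubert classes in the $K$-theory of the Grassmannian, and
Buch~\cite{Buch} expressed them as sums over \defn{set-valued tableaux}. Yeliussizov~\cite{Yel} deformed them into a
two-parameter family that is preserved by the involution $\omega$. These \defn{canonical stable Grothendieck
polynomials} are sums over \defn{hook-valued tableaux}, whose cells are filled with semistandard tableaux of hook shape.

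Buch's uncrowding algorithm turns a set-valued tableau into a semistandard tableau and a recording tableau, which
explains the Schur expansion found by Lenart~\cite{Len}. Monical, Pechenik and Scrimshaw~\cite{MPS} showed that it
respects their crystal structure. A lattice model version appears in~\cite{JNS}. Hawkes and Scrimshaw~\cite{HS}
extended the crystal to hook-valued tableaux and left open the construction of a compatible uncrowding map. Pan, Pappe,
Poh and Schilling~\cite{PPPS} found such a map $T\mapsto(P(T),Q(T))$, which was later related to tableau switching
in~\cite{JKPPS}. Their main theorem~\cite[Proposition~3.12 and Theorem~3.14]{PPPS} says that $P$ commutes with all
crystal operators and that $Q$ is unchanged by them. The only proof we know of is the original one. Its
core~\cite[Lemma~3.13]{PPPS} computes both sides of the identity in six cases, several levels of subcases and many
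pages.

In this paper, we give a short proof of the full statement (see Theorem~\ref{theorem.main}). We label each hook entry
by its cell, each leg entry by its row only, and each arm entry by its column only. The multiset of labelled entries
determines the tableau. On this multiset, the three rules defining $e_i$ become one rule, and the transfer of leg
entries during uncrowding has no effect. The theorem then follows from the fact that column insertion commutes with
$e_i$ on words, once we check that two rearrangements of the reading word are harmless
(Lemmas~\ref{lemma.crystal} and~\ref{lemma.bump}). The only result we quote is that the operators of~\cite{HS} are
well-defined and partially inverse to each other.

Several ingredients have precedents. The reduction to a single bumping step is the one in~\cite{PPPS}, and
Lemma~\ref{lemma.bump} is a variant of part of~\cite[Lemma~3.10]{PPPS}. Lemma~\ref{lemma.words} is a special case of
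the classical compatibility of Schensted insertion with crystals (see for example~\cite[Chapter~8]{BS}), which
Hawkes and Scrimshaw~\cite[Section~3]{HS} used for tableaux without legs. We prove all of these here. Leg entries are
recorded by row in the marked Gelfand--Tsetlin patterns of~\cite{MPS}, and the refined weight of~\cite{HJKSS} counts
legs by row and arms by column. Recovering a filling from a reading word decorated with row indices is a device
used in~\cite{Gal,GKL}. What we add is the use of the mixed labelling to compare the two operations.

The paper is organized as follows. Section~\ref{section.HVT} recalls hook-valued tableaux and their crystal operators.
Section~\ref{section.uncrowding} recalls the uncrowding map and proves the theorem.

\section{Hook-valued tableaux}
\label{section.HVT}

We fix notation for tableaux in Section~\ref{section.def} and for crystal operators in Section~\ref{section.crystal}.

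\subsection{Hook-valued tableaux}
\label{section.def}

Diagrams are drawn in French notation, and $(r,c)$ is the cell in row $r$ and column $c$.

\begin{definition}[\cite{Yel}]
A \defn{hook-valued tableau} is a filling of a Young diagram with positive integers in which each cell holds a
\defn{hook entry} $h$, a \defn{leg} $\ell_1<\dots<\ell_p$ of entries greater than $h$, and an \defn{arm}
$a_1\leqslant\dots\leqslant a_q$ of entries at least $h$, where $p,q\geqslant0$. Every entry of a cell must be weakly
smaller than every entry of the cell to its right, and strictly smaller than every entry of the cell above it.
We write $\HVT$ for the set of all hook-valued tableaux. Those without arm entries are the \defn{set-valued tableaux}.
\end{definition}

For $T\in\HVT$, let $X_c$ be the strictly decreasing word formed by the hook and leg entries of column $c$, and let
$A_c$ be the weakly increasing word formed by its arm entries. The \defn{reading word} of $T$ is
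\[
	R(T)=X_1A_1X_2A_2\cdots.
\]

\subsection{Crystal structure on hook-valued tableaux}
\label{section.crystal}

Fix $i\geqslant1$ for the rest of the paper. In a word $w$, regard each $i+1$ as an opening bracket and each $i$ as a
closing bracket, and pair the brackets as usual. Let $\varepsilon_i(w)$ and $\varphi_i(w)$ be the numbers of unpaired
letters $i+1$ and $i$, respectively. We call the leftmost unpaired $i+1$, if there is one, the \defn{active letter}.
Since a pair cannot enclose an unpaired bracket,
\begin{equation}
\label{equation.bracket}
	\text{each $i+1$ left of the active letter is paired with an $i$ lying between the two.}
\end{equation}
The word $e_iw$ is obtained by lowering the active letter to $i$. If $\varepsilon_i(w)=0$, then $e_iw=0$.

\begin{definition}[{\cite[Definition~4.3]{HS}}]
\label{definition.crystal}
For $T\in\HVT$, put $\varepsilon_i(T)=\varepsilon_i(R(T))$ and $\varphi_i(T)=\varphi_i(R(T))$. If $\varepsilon_i(T)=0$,
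then $e_iT=0$. Otherwise let $B$ be the cell containing the active letter of $R(T)$. Then $e_iT$ is given by the first
of the following rules that applies.
\begin{enumerate}
	\item[(M)] If the cell below $B$ contains an $i$, delete an $i+1$ from the arm of $B$ and add an $i$ to the arm of
	that cell.
	\item[(S)] If the cell left of $B$ has an $i+1$ in its leg, delete this $i+1$ and add an $i$ to the column formed by
	the hook entry and the leg of $B$.
	\item[(N)] Replace the active letter by $i$.
\end{enumerate}
\end{definition}

The operator $f_i$ is defined by similar rules, with $f_iT=0$ exactly when $\varphi_i(T)=0$. By~\cite[Section~4]{HS},
both operators map $\HVT$ to $\HVT\sqcup\{0\}$, and
\begin{equation}
\label{equation.inverse}
	f_iT=T' \iff e_iT'=T \qquad\text{for $T,T'\in\HVT$.}
\end{equation}
This determines $f_i$, so we will not need its rules.

\section{Uncrowding map on hook-valued tableaux}
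\label{section.uncrowding}

Section~\ref{section.map} recalls the uncrowding map. Section~\ref{section.labels} introduces labelled reading words,
and Section~\ref{section.properties} uses them to prove the theorem.

\subsection{The uncrowding map}
\label{section.map}

\begin{definition}[{\cite[Definition~3.2]{PPPS}}]
\label{definition.bump}
The \defn{uncrowding bumping} $\Vb$ fixes every tableau without arm entries. For any other $T\in\HVT$, let $c$ be the
last column with an arm entry, let $a$ be the largest arm entry in that column, and let $(r,c)$ be its cell. Remove one
copy of $a$ from this arm and proceed as follows.
\begin{enumerate}
	\item If column $c+1$ has an entry weakly greater than $a$, let $k$ be the least one and $(\tilde r,c+1)$ its cell.
	Put $a$ in the position of $k$, and put $k$ in the arm of that cell. Otherwise, put $a$ in a new cell
	$(\tilde r,c+1)$ on top of column $c+1$.
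	\item If $\tilde r=r$, move the leg entries of $(r,c)$ that exceed $a$ to the leg of $(r,c+1)$.
\end{enumerate}
\end{definition}

If the cell $(r,c+1)$ exists in $T$, its hook entry is weakly greater than all entries of $(r,c)$. Hence
$\tilde r\leqslant r$ always, and if $\tilde r=r$ and $k$ exists, then $k$ is that hook entry. Write $X_{c+1}=YkZ$,
where $Y$ and $k$ are empty if a new cell is created. Let $M$ be the decreasing word of entries moved in Step~(2),
which may be empty. Then
\begin{equation}
\label{equation.order}
	Z<a\leqslant k<Y \qquad\text{and}\qquad a<M\leqslant k,
\end{equation}
where an inequality between words is meant to hold for all of their letters.

\begin{lemma}
If $T\in\HVT$, then $\Vb T\in\HVT$.
\end{lemma}

\begin{proof}
The new shape is a partition because $\tilde r\leqslant r$. Only the cell $(\tilde r,c+1)$ gains entries. The hook and
leg entries of column $c+1$ now read $YMaZ$, which is strictly decreasing, and $k\geqslant a$ has stayed in its cell.
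So the conditions within this column hold. The cell $(\tilde r,c+1)$ is either new or has the same maximum as before.
Finally, the entries it gains are at least $a$, while those remaining in $(\tilde r,c)$ are at most $a$. The latter holds by
column strictness if $\tilde r<r$, and by the choice of $a$ and Step~(2) if $\tilde r=r$.
\end{proof}

A bumping that creates no cell leaves an arm entry in column $c+1$, where the next bumping starts. Repeated bumping
therefore creates a cell eventually. A run of bumpings ending with the first creation of a cell is an
\defn{uncrowding insertion}. It reduces the number of arm entries by one.

\begin{definition}[{\cite[Definition~3.5]{PPPS}}]
\label{definition.map}
Apply uncrowding insertions to $T\in\HVT$ until a set-valued tableau $P(T)$ is reached. Whenever an insertion starts in
column $c$ and creates a cell in column $\tilde c$, record $\tilde c-c$ in that cell. This gives a filling $Q(T)$ of
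$\shape(P(T))/\shape(T)$. The \defn{uncrowding map} is $\mathcal{U}(T)=(P(T),Q(T))$.
\end{definition}

\begin{example}
\label{example.tableaux}
In the following one-row tableaux, $e_1$ acts on $T$ by rule (S), and $\Vb$ acts on $T$ with $a=1$, $k=2$ and $M=2$:
\[
	T=\begin{array}{|l|l|}\hline \mc{2\\11}&\mc{2}\\\hline\end{array}\,,\qquad
	e_1T=\begin{array}{|l|l|}\hline \mc{11}&\mc{2\\1}\\\hline\end{array}\,,\qquad
	\Vb T=\begin{array}{|l|l|}\hline \mc{1}&\mc{2\\12}\\\hline\end{array}\,,\qquad
	e_1\Vb T=\Vb e_1T=\begin{array}{|l|l|}\hline \mc{1}&\mc{2\\11}\\\hline\end{array}\,.
\]
\end{example}

\subsection{Labelled reading words}
\label{section.labels}

From now on, each letter of $R(T)$ carries a \defn{label}. An entry of the cell $(r,c)$ is labelled
\[
	(r,c)\ \text{ if it is the hook entry,}\qquad (r,\ast)\ \text{ if it is in the leg,}\qquad
	(\ast,c)\ \text{ if it is in the arm.}
\]
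For labelled words, we write $w\sim w'$ if $w$ and $w'$ have the same multiset of labelled letters.

\begin{lemma}
\label{lemma.labels}
If $T,T'\in\HVT$ satisfy $R(T)\sim R(T')$, then $T=T'$.
\end{lemma}

\begin{proof}
The letters labelled by cells give the shape and the hook entries. A leg entry $\ell$ lies in the last cell of its row
whose hook entry is less than $\ell$. An arm entry $a$ lies in the highest cell of its column whose hook entry is at
most $a$.
\end{proof}

A \defn{block word} is any labelled word cut into possibly empty blocks $w=X_1A_1X_2A_2\cdots$, with each $X_j$
strictly decreasing and each $A_j$ weakly increasing. The operator $e_i$ acts on block words, keeping the labels and
the cuts. The blocks remain monotone: if the active letter is in $X_j$, then $X_j$ contains no $i$, and if it is in
$A_j$, then it is the first $i+1$ there. The other operation we need is one step of column insertion.

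\begin{definition}
Let $w$ be a block word in which some $A_j$ is nonempty. Let $c$ be the largest such $j$, and let $a$ be the last
letter of $A_c$. Write $X_{c+1}=YkZ$, where $k$ is its least letter weakly greater than $a$. If there is no such letter, take
$Y$ and $k$ to be empty. The block word $\I w$ is obtained by the replacement
\[
	a\mid YkZ\mid \varnothing \quad\longmapsto\quad \varnothing\mid YaZ\mid k,
\]
where the bars separate the blocks $A_c$, $X_{c+1}$ and $A_{c+1}$. The letter $a$ takes over the label of $k$, and $k$
is relabelled $(\ast,c+1)$. If $k$ is empty, then $a$ is labelled $(s+1,c+1)$, where $s$ is the number of letters of
$X_{c+1}$ that are labelled by cells. We set $\I0=0$.
\end{definition}

\begin{example}
With labels written as subscripts, the tableau in Example~\ref{example.tableaux} has
$R(T)=2_{1\ast}\,1_{11}\,1_{\ast1}\,2_{12}$ and
\begin{align*}
	e_1R(T)&=2_{1\ast}\,1_{11}\,1_{\ast1}\,1_{12}, & \I R(T)&=2_{1\ast}\,1_{11}\,1_{12}\,2_{\ast2},\\
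	R(e_1T)&=1_{11}\,1_{\ast1}\,2_{1\ast}\,1_{12}, & R(\Vb T)&=1_{11}\,2_{1\ast}\,1_{12}\,2_{\ast2}.
\end{align*}
Each word in the second line is a rearrangement of the word above it.
\end{example}

\begin{lemma}
\label{lemma.words}
Whenever $\I w$ is defined, $\varepsilon_i(\I w)=\varepsilon_i(w)$ and $\I e_iw=e_i\I w$.
\end{lemma}

\begin{proof}
Suppose first that $a\in\{i,i+1\}$ and that $X_{c+1}$ contains both $i+1$ and $i$. Then $k=a$, so $\I$ amounts to
carrying $a$ across the unchanged block $X_{c+1}$ and relabelling it. The two brackets in $X_{c+1}$ are paired with
each other, so no pairing is affected. Since $e_i$ does not alter $X_{c+1}$, the same description of $\I$ applies to
$e_iw$, and both claims follow.

Suppose now that we are not in this case. The map $\I$ carries $a$ across $Y$ and $k$ across $Z$, where
$Z<a\leqslant k<Y$. Two brackets could cross only if $a=k=i$ and $i+1\in Y$, or if $a=k=i+1$ and $i\in Z$, and we have
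excluded both. So the brackets keep their order and their pairing. It remains to see that lowering the active letter
does not change which letters of $X_{c+1}$ are weakly greater than $a$. A change requires either that $a$ is active and
$i\in X_{c+1}$, or that $a=i+1$ and the active letter is in $X_{c+1}$. In the former situation $i+1\notin X_{c+1}$, so
$a$ would be paired with that $i$. The latter contradicts~\eqref{equation.bracket}.
\end{proof}

\subsection{Properties of the uncrowding map}
\label{section.properties}

The next two lemmas are parallel. Each says that one of the two operations on tableaux agrees with its counterpart on words up to
a rearrangement, and that the other operation does not notice this rearrangement.

\begin{lemma}
\label{lemma.crystal}
Let $T\in\HVT$ with $e_iT\neq0$. Then $R(e_iT)\sim e_iR(T)$. If $T$ has an arm entry, then also
$\I R(e_iT)\sim\I e_iR(T)$.
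\end{lemma}

\begin{proof}
Let $B$ be the cell of the active letter and $j$ its column. Under rule (N), the block words $R(e_iT)$ and $e_iR(T)$
are equal. Under (M) or (S), the hook entry of $B$ is $i+1$. The brackets of column $j$ then read
$(i+1)\,i^p\,(i+1)^q$, where the first is this hook entry and the last $q$ are arm entries. An $i$ in column $j$ can
only lie directly below $B$, so $p>0$ under (M) and $p=0$ under (S). Under (M) the hook entry is paired, so the active
letter is in $A_j$ and the two block words are again equal.

Under (S) the active letter is the hook entry, by~\eqref{equation.bracket}. The rule lowers the hook entry of $B$ to
$i$ and transfers a leg entry $\ell=i+1$ into $B$ from the cell on its left. Thus $R(e_iT)$ is obtained from $e_iR(T)$
by moving $\ell$ from $X_{j-1}$ to $X_j$. As $\ell$ stays in its row, it keeps its label, and the first claim follows.

For the second claim, note that both words have the same $c$ and $a$. We must show that $\I$ selects the same labelled
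letter $k$ in both, or none in both. This is clear unless $c+1\in\{j,j-1\}$.
\begin{itemize}
	\item If $c+1=j$, then in both words $X_{c+1}$ contains the new letter $i$. In $R(T)$ no $i$ lies between $a$ and the
	active letter, so $a\neq i+1$ by~\eqref{equation.bracket}.
	\item If $c+1=j-1$, then $A_{j-1}$ is empty. So in $R(T)$ at most one $i$ lies between $a$ and the active letter,
	and it belongs to $X_{c+1}$. By~\eqref{equation.bracket}, this $i$ exists and is paired with $\ell$. No partner
	remains for $a$, so again $a\neq i+1$.
\end{itemize}
Either way $X_{c+1}$ contains $i$ and $a\neq i+1$. Hence $k\leqslant i$ or $a>i+1$, and the presence of $\ell$ in
$X_{c+1}$ has no effect on the choice of $k$.
\end{proof}

\begin{lemma}
\label{lemma.bump}
Let $T\in\HVT$ have an arm entry. Then $R(\Vb T)\sim\I R(T)$, and these two words have the same sequence of unpaired
labelled letters $i+1$. In particular, they have the same $\varepsilon_i$, and if it is positive, then
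$e_iR(\Vb T)\sim e_i\I R(T)$.
\end{lemma}

\begin{proof}
Removing $a$ and performing Step~(1) of Definition~\ref{definition.bump} acts on $R(T)$ as $\I$. Step~(2) moves the
letters of $M$ within their row and so keeps their labels. This gives the first claim, and the two words are equal if
$M$ is empty. Otherwise
\[
	\I R(T)=\cdots M\,W\,Y\,a\,Z\,k\cdots \qquad\text{and}\qquad R(\Vb T)=\cdots W\,Y\,M\,a\,Z\,k\cdots,
\]
where $W$ consists of the letters that remain in column $c$ and are read after $M$. We have
$W\leqslant a<M\leqslant k<Y$. So two brackets cross only if $i+1\in M$ and $i\in W$, which forces $a=i$, or if
$i\in M$ and $i+1\in Y$, which forces $k=i$. The only change in the sequence of brackets is then, respectively,
\[
	(i+1)\,i^p\,a\longmapsto i^p\,(i+1)\,a \qquad\text{or}\qquad i\,(i+1)\,k\longmapsto(i+1)\,i\,k.
\]
These factors end in $i$. So the displayed $i+1$ is paired inside the factor both before and after the change, and
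deleting its pair leaves the same number of letters $i$. The unpaired letters $i+1$ are therefore unaffected.
\end{proof}

\begin{proposition}
\label{proposition.step}
Let $T\in\HVT$. Then $\varepsilon_i(\Vb T)=\varepsilon_i(T)$ and $\varphi_i(\Vb T)=\varphi_i(T)$. If $e_iT\neq0$, then
$\Vb e_iT=e_i\Vb T$.
\end{proposition}

\begin{proof}
Since $e_i$ preserves the number of arm entries, we may assume that $T$ has one. Lemmas~\ref{lemma.words}
and~\ref{lemma.bump} show that $\Vb$ preserves $\varepsilon_i$. It also preserves $\varphi_i-\varepsilon_i$, which is
the number of entries $i$ minus the number of entries $i+1$. If $e_iT\neq0$, then
\[
	R(\Vb e_iT)\overset{\ref{lemma.bump}}{\sim}\I R(e_iT)
	\overset{\ref{lemma.crystal}}{\sim}\I e_iR(T)
	\overset{\ref{lemma.words}}{=}e_i\I R(T)
	\overset{\ref{lemma.bump}}{\sim}e_iR(\Vb T)
	\overset{\ref{lemma.crystal}}{\sim}R(e_i\Vb T)
\]
by the indicated lemmas. Now Lemma~\ref{lemma.labels} gives $\Vb e_iT=e_i\Vb T$.
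\end{proof}

\begin{theorem}[{\cite[Proposition~3.12 and Theorem~3.14]{PPPS}}]
\label{theorem.main}
Let $T\in\HVT$ and $i\geqslant1$.
\begin{enumerate}
	\item If $e_iT=0$, then $e_iP(T)=0$. If $f_iT=0$, then $f_iP(T)=0$.
	\item If $e_iT\neq0$, then $e_iP(T)=P(e_iT)$ and $Q(e_iT)=Q(T)$.
	\item If $f_iT\neq0$, then $f_iP(T)=P(f_iT)$ and $Q(f_iT)=Q(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $P(T)=\Vb^nT$ for all large $n$. By Proposition~\ref{proposition.step}, $P$ preserves $\varepsilon_i$ and
$\varphi_i$, which proves~(1).

If $e_iT\neq0$, the same proposition gives $\Vb^ne_iT=e_i\Vb^nT$ for all $n\geqslant0$, and hence $P(e_iT)=e_iP(T)$.
By Definition~\ref{definition.map}, $Q(T)$ depends only on the shapes of the tableaux $\Vb^nT$ and on which of their
columns contain arm entries. The operator $e_i$ changes neither, so $Q(e_iT)=Q(T)$. This proves~(2).

For (3), apply (2) to $f_iT$ and use~\eqref{equation.inverse}.
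\end{proof}

\end{document}
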